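\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Sio}{\Sigma^\omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\BC}{\mathbf{BC}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ambiguity of $\om$-languages of well-structured systems]{Ambiguity and Borel Classes of $\om$-Languages of Well-Structured Systems}
\author{Claude}
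\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider B\"uchi transition systems whose states are well-quasi-ordered and whose rules are monotone. They include Petri nets, reset and transfer nets, and lossy channel systems, and they accept complete analytic sets. We determine the topological power of each degree of ambiguity for these systems. Up to continuous reduction, the boundedly ambiguous ones accept exactly the Boolean combinations of $\bP^0_2$-sets, the finitely ambiguous ones exactly the $\bD^0_3$-sets, and the countably ambiguous ones exactly the $\bS^0_3$-sets. If the accepted language is not in $\bS^0_3$, then continuum many words have continuum many accepting runs. For Petri nets we prove a sharper dichotomy: a net either has this maximum degree of ambiguity or is equivalent to a deterministic Muller Turing machine, and the first alternative is decidable. We also show that two disjoint languages of well-structured systems can always be separated by a $\bS^0_3$-set, and not always by a $\bD^0_3$-set.
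\end{abstract}

\maketitle

\section{Introduction}

A non-deterministic machine may accept an infinite word in many ways, and the number of its accepting runs is tied to the topological complexity of its language. Arnold proved that finitely branching B\"uchi transition systems accept the analytic sets, and that the unambiguous ones accept the Borel sets \cite{Arn83a}. Finkel and Simonnet deduced from the Lusin--Novikov theorem that a pushdown automaton accepting a non-Borel set has the \emph{maximum degree of ambiguity}: there are $\cont$ words with $\cont$ accepting runs \cite{FSim03}.

Finkel treated Turing machines in \cite{Fin14}. He showed that the unambiguous ones accept exactly the hyperarithmetical sets, and that every machine accepting any other set has $\cont$ accepting runs on infinitely many words. For Turing machines, as for Arnold's systems, all degrees of ambiguity from $1$ to $\aleph_0$ therefore give the same languages, and these have unbounded Borel ranks.

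The infinite-state models used in verification are more restricted. Many of them are \emph{well-structured}: their states carry a well-quasi-order, and a larger state can simulate a smaller one \cite{ACJT00,FSch01}. Petri nets are the best known example. The restriction does not lower the topological complexity of non-deterministic systems. Finkel and Skrzypczak found a $\bS^0_3$-complete Petri net language \cite{FSk14}, Skrzypczak found a complete analytic one \cite{Skr18}, and Petri nets turned out to reach the same Wadge degrees as Turing machines \cite{FSk21}. On the other hand, it is shown in \cite{FSk21} that an \emph{unambiguous} Petri net is equivalent to a deterministic Muller counter machine with counter copying. Its language is then a Boolean combination of $\bP^0_2$-sets. This is the closest earlier result. For finitely or countably ambiguous nets we know of no earlier bound below the one given by the Lusin--Novikov theorem, namely that the language is Borel.

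In this paper we determine what happens between the two extremes. We work with well-structured systems given by monotone rules, which we call \emph{monotone systems}. Our main result, Theorem \ref{main}, is a well-structured counterpart of Arnold's theorem in which four degrees of ambiguity can be told apart. The sets which reduce continuously to the language of a monotone system are
\begin{itemize}
\item the Boolean combinations of $\bP^0_2$-sets, for boundedly ambiguous systems;
\item the $\bD^0_3$-sets, for finitely ambiguous systems;
\item the $\bS^0_3$-sets, for countably ambiguous systems;
\item the analytic sets, for arbitrary systems.
\end{itemize}
Moreover a monotone system whose language is not in $\bS^0_3$ has the maximum degree of ambiguity. So the hypothesis ``non-Borel'' of \cite{FSim03,Fin14} can be replaced here by ``not $\bS^0_3$'', and by nothing weaker among the Borel classes. No effectiveness is assumed, and the well-quasi-order is arbitrary.

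For Petri nets the first three lines of this list coincide. We prove that a net which does not have the maximum degree of ambiguity is equivalent to a deterministic Muller Turing machine, and that one can decide whether a net has the maximum degree (Theorems \ref{decide} and \ref{petri}). The topological bound of \cite{FSk21} thus holds as soon as there are only countably many words with uncountably many accepting runs.

The method used for finite ambiguity also gives a separation theorem. On finite words, disjoint languages of well-structured systems are separated by a regular language \cite{CLMMNS18,KeM23}. On infinite words this fails already for Petri nets \cite{BMZ23}, and Lusin's separation theorem only provides a Borel set. We show that a $\bS^0_3$-set always suffices, and that a $\bD^0_3$-set does not (Theorem \ref{sep}).

We borrow several ideas. Bounding the number of useful runs on a finite word is the method of \cite{FSk21}; see also \cite{CH22} for boundedly ambiguous nets on finite words. Downward closed sets of tuples of states are used in \cite{CLMMNS18}. The two patterns of loops which force infinite and uncountable ambiguity are versions of the patterns of Weber and Seidl \cite{WS91}, adapted to B\"uchi automata by L\"oding and Pirogov \cite{LP18}. Lemma \ref{ramsey} uses the tree from the Erd\H{o}s--Rado proof of Ramsey's theorem, in the spirit of \cite{Joc72}.

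Section 2 fixes the definitions. Section 3 deals with bounded and finite ambiguity, and with separation. Section 4 deals with countable ambiguity and completes the main theorem. Section 5 is devoted to Petri nets, and Section 6 lists some questions.

\section{Basic notions}

Alphabets are finite. For a finite or infinite sequence $x=x(1)x(2)\cdots$ we write $x[n]=x(1)\cdots x(n)$ and $x(i,j]=x(i+1)\cdots x(j)$. The empty word is $\eps$. Non-empty words which commute pairwise are powers of a single word.

The set $\Sio$ carries the Cantor topology. We use the boldface classes $\bS^0_n$, $\bP^0_n$, $\bD^0_n$ and $\bS^1_1$, and the lightface classes $\Si_2$, $\Pi_2$ of the arithmetical hierarchy; see \cite{Kec95,PP04,Sta97}. We write $\BC$ for the class of finite Boolean combinations of $\bP^0_2$-sets. A set $A\subseteq\Gamma^\om$ \emph{reduces} to $L\subseteq\Sio$ if $A=f^{-1}(L)$ for a continuous map $f$. All the boldface classes above are closed under reduction, and
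\[
\BC\subsetneq\bD^0_3\subsetneq\bS^0_3\subsetneq\bS^1_1 .
\]
We shall use the following classical facts.
\begin{enumerate}
\item[(F1)] For every $\bP^0_2$-set $G$ there is a set $W$ of finite words such that $x\in G$ iff $x[n]\in W$ for infinitely many $n$ \cite{PP04}.
\item[(F2)] Every regular $\om$-language is a Boolean combination of languages of deterministic B\"uchi automata (McNaughton; see \cite{PP04}), and is accepted by an unambiguous B\"uchi automaton \cite{Arn83b}.
\item[(F3)] For every $\bD^0_3$-set $A$ there are a countable ordinal $\alpha$ and $\bS^0_2$-sets $A_\xi$, $\xi<\alpha$, such that $A\subseteq\bigcup_\xi A_\xi$ and membership of $x$ in $A$ depends only on the least $\xi$ with $x\in A_\xi$ (Hausdorff and Kuratowski; see \cite[22.27]{Kec95}).
\item[(F4)] There are two disjoint $\bS^0_3$-sets which no $\bD^0_3$-set separates \cite[22.16]{Kec95}.
\item[(F5)] Deterministic Muller Turing machines accept exactly the Boolean combinations of $\Pi_2$-sets \cite{Sta97}.
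\end{enumerate}

A quasi-order $\leq$ is a \emph{well-quasi-order} (wqo) if every infinite sequence has terms $s_i\leq s_j$ with $i<j$. In a wqo every infinite sequence has an infinite non-decreasing subsequence, and every upward closed set is the upward closure of a finite set. Finite products and finite disjoint unions of wqos are wqos.

\begin{defi}
A \emph{monotone system} $\cS$ over $\Si$ consists of
\begin{itemize}
\item a wqo $(S,\leq)$ of states, an initial state $s_0$, and an upward closed set $F\subseteq S$;
\item a countable set $R$ of \emph{rules}. Each rule $r$ has a label $\lambda(r)\in\Si$ and acts as a partial map $s\mapsto s\cdot r$ on $S$. If $s\cdot r$ is defined and $s\leq t$, then $t\cdot r$ is defined and $s\cdot r\leq t\cdot r$.
\end{itemize}
We extend $\lambda$ and the action to sequences of rules. A sequence $\pi$ is \emph{executable from} $s$ if $s\cdot\pi[n]$ is defined for all its prefixes $\pi[n]$. It \emph{visits $F$ from} $s$ if moreover $s\cdot\pi[n]\in F$ for some $n\geq1$. An infinite sequence executable from $s$ is \emph{accepting from} $s$ if $s\cdot\pi[n]\in F$ for infinitely many $n$.

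A \emph{run} on $x\in\Sio$ is an infinite sequence of rules with label $x$ which is executable from $s_0$. It is \emph{accepting} if it is accepting from $s_0$. The language $L(\cS)$ is the set of words which have an accepting run.
\end{defi}

Finite B\"uchi automata are monotone systems, with equality as the order and one rule for each transition. So are Petri nets and their extensions with resets and transfers. So are lossy channel systems under the subword order, with the usual convention that receiving a letter erases the channel up to its first occurrence.

Runs are sequences of rules. Hence two different sequences which are executable from $s$ remain different when they are replayed from a larger state. The language of a monotone system is analytic, since the accepting runs form a Borel subset of $R^\om$.

\begin{defi}
A monotone system is \emph{$k$-ambiguous} if every word has at most $k$ accepting runs, and \emph{boundedly ambiguous} if this holds for some $k\in\N$. It is \emph{finitely} (respectively \emph{countably}) \emph{ambiguous} if every word has finitely (respectively countably) many accepting runs. It has the \emph{maximum degree of ambiguity} if there are $\cont$ words each of which has $\cont$ accepting runs.
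\end{defi}

A finite sequence of rules is \emph{live} if it is a prefix of an accepting run. An \emph{$s$-loop} is a finite sequence $\ell$ which is executable from $s$, visits $F$ from $s$, and satisfies $s\cdot\ell\geq s$. By monotonicity, a concatenation of finitely many $s$-loops is an $s$-loop, and a concatenation of infinitely many is accepting from every state above $s$.

\section{Boundedly and finitely ambiguous systems}

We begin with two lemmas which will also serve in the later sections.

A \emph{layer of width $m$} is a set of edges from $\{1,\dots,m\}$ to $\{1,\dots,m\}$, each of which may be marked as \emph{final}, as \emph{bad}, or both. There are finitely many such layers. An infinite sequence of layers forms a graph on $\N\times\{1,\dots,m\}$, whose $n$th layer joins level $n-1$ to level $n$. Call the sequence \emph{successful} if this graph has an infinite path, starting at any level, with infinitely many final edges and finitely many bad edges.

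\begin{lem}\label{layers}
Let $g$ assign a layer of width $m$ to every non-empty word over $\Si$. Then the set of $x\in\Sio$ such that $g(x[1])g(x[2])\cdots$ is successful belongs to $\BC$. If $g$ is computable, this set is a Boolean combination of $\Pi_2$-sets.
\end{lem}

\begin{proof}
The successful sequences form a regular $\om$-language, since a B\"uchi automaton can guess the path. Apply (F2) and take preimages.
\end{proof}

In particular, let $P$ be a prefix closed set of sequences executable from a state $s$, containing at most $m$ sequences with any given label. For each label, number the sequences of $P$ which carry it. Join each sequence to its extensions by one rule, and mark an edge as final when it leads to a state in $F$. Lemma \ref{layers} then shows that
\begin{equation}\label{width}
\{\lambda(\tau)\mid \tau\text{ is accepting from $s$ and all its finite prefixes are in }P\}\in\BC .
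\end{equation}

\begin{lem}\label{index}
Let $Z\subseteq S^n$. There is an equivalence relation $\sim$ of finite index on $S$ with the following property: if $(t_1,\dots,t_n)\in Z$ and all the $t_i$ are equivalent, then $(t_1,\dots,t_1)$ lies below some element of $Z$.
\end{lem}

\begin{proof}
The tuples which lie below no element of $Z$ form an upward closed set. It is the upward closure of finitely many tuples; let $B$ be the set of their coordinates. Put $t\sim t'$ if $t$ and $t'$ lie above the same elements of $B$. Whether a tuple lies below an element of $Z$ then depends only on the classes of its coordinates.
\end{proof}

\begin{prop}\label{bounded}
The language of a boundedly ambiguous monotone system is in $\BC$. Conversely, every set in $\BC$ reduces to the language of an unambiguous finite B\"uchi automaton.
\end{prop}

\begin{proof}
Let $\cS$ be $k$-ambiguous. Let $Z$ be the set of tuples $(s_0\cdot\pi_0,\dots,s_0\cdot\pi_k)$, where the $\pi_i$ are pairwise different finite sequences, executable from $s_0$, with a common label. Take $\sim$ from Lemma \ref{index}.

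Suppose that $k+1$ different live sequences with a common label end in equivalent states, and let $t$ be the first of these states. There are pairwise different sequences $\pi_0,\dots,\pi_k$ with a common label such that $s_0\cdot\pi_i\geq t$ for all $i$. Some infinite sequence $\sigma$ is accepting from $t$. Then the $\pi_i\sigma$ are $k+1$ accepting runs on one word, which is impossible. So the number of live sequences with a given label is at most $k$ times the index of $\sim$, and \eqref{width} applies.

Conversely, let $A$ be a Boolean combination of $\bP^0_2$-sets $G_1,\dots,G_p$, given as in (F1) by $W_1,\dots,W_p$. Map $x$ to the word whose $n$th letter is $\{i\mid x[n]\in W_i\}$. This reduces $A$ to a regular $\om$-language, and (F2) concludes the proof.
\end{proof}

In a finitely ambiguous system the number of live sequences with a given label need not be bounded, so another method is needed. Consider the compact space of colourings $c$ of the pairs $i<j$ of natural numbers by $0$ and $1$. An \emph{$e$-clique} of $c$ is an infinite set all of whose pairs have colour $e$.

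\begin{lem}\label{ramsey}
For $e\in\{0,1\}$ there is a $\bS^0_3$-set $W_e$ of colourings such that
\[
c\text{ has no $(1-e)$-clique}\ \Longrightarrow\ c\in W_e\ \Longrightarrow\ c\text{ has an $e$-clique}.
\]
\end{lem}

\begin{proof}
Given $c$, define sets $N_\sigma\subseteq\N$ for $\sigma\in\{0,1\}^\star$. Put $N_\eps=\N$. If $N_\sigma$ is empty, so are $N_{\sigma0}$ and $N_{\sigma1}$. Otherwise let $m_\sigma=\min N_\sigma$ and
\[
N_{\sigma i}=\{n\in N_\sigma\mid n>m_\sigma\text{ and }c(m_\sigma,n)=i\}.
\]
Whether $n\in N_\sigma$ depends only on the colours of pairs in $\{0,\dots,n\}$, so ``$N_\sigma\neq\emptyset$'' is an open condition on $c$. Therefore
\[
W_e=\{c\mid \exists\sigma\ \forall k\ \ N_{\sigma e^k}\neq\emptyset\}
\]
is a $\bS^0_3$-set. If $\sigma$ witnesses that $c\in W_e$, then $\{m_{\sigma e^k}\mid k\in\N\}$ is an $e$-clique.

For every $c$ there is $\beta\in\{0,1\}^\om$ such that all the sets $N_{\beta[n]}$ are infinite. All pairs in $\{m_{\beta[n]}\mid\beta(n+1)=i\}$ have colour $i$. So if $c$ has no $(1-e)$-clique, then $\beta$ is eventually equal to $e$, and $c\in W_e$.
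\end{proof}

Fix a monotone system $\cS$. To a word $x$ we attach the colouring $c_x$ in which $c_x(i,j)=1$ iff there are a sequence $\pi$ executable from $s_0$ with label $x[i]$ and an $(s_0\cdot\pi)$-loop with label $x(i,j]$. The map $x\mapsto c_x$ is continuous. If $c_x(i,j)=1$, then $x[i]\,x(i,j]^\om\in L(\cS)$.

\begin{lem}\label{noclique}
If $x\in L(\cS)$, then $c_x$ has no $0$-clique.
\end{lem}

\begin{proof}
Fix an accepting run on $x$ and an infinite set $H\subseteq\N$. Pass to an infinite subset of $H$ such that the run visits $F$ between any two of its elements. This subset contains $i<j$ such that the state at time $i$ lies below the state at time $j$. Then $c_x(i,j)=1$.
\end{proof}

For finitely ambiguous systems a strong converse holds.

\begin{lem}\label{clique}
If $\cS$ is finitely ambiguous and $c_x$ has a $1$-clique, then $x\in L(\cS)$.
\end{lem}

\begin{proof}
First observe that every finite word labels only finitely many live sequences. Otherwise infinitely many of them would end in states $t_1\leq t_2\leq\cdots$. Appending to each of them one sequence accepting from $t_1$ would give infinitely many accepting runs on one word.

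Let $H$ be a $1$-clique. For $i<j$ in $H$ choose a sequence $\pi_{ij}$ with label $x[i]$ and an $(s_0\cdot\pi_{ij})$-loop $\ell_{ij}$ with label $x(i,j]$. The sequences $\pi_{ij}$ are live. We replace $H$ three times by an infinite subset.
\begin{enumerate}
\item For fixed $i$ there are finitely many possible $\pi_{ij}$. By a diagonal selection we may assume that $\pi_{ij}=\pi_i$ does not depend on $j$.
\item Prefixes of live sequences are live. By K\"onig's lemma we may thus assume that there is a run $\tau$ on $x$ such that $\pi_j[i]=\tau[i]$ for all $i<j$ in $H$.
\item Put $p_i=s_0\cdot\pi_i$ and $t_i=s_0\cdot\tau[i]$. We may assume that $(p_i)_{i\in H}$ and $(t_i)_{i\in H}$ are non-decreasing.
\end{enumerate}

Fix $i<j$ in $H$, and let $\alpha=\tau(i,j]$, $\beta=\pi_j(i,j]$ and $\gamma=\ell_{ij}$. All three have the label $v=x(i,j]$. We have
\[
t_i\cdot\alpha=t_j\geq t_i,\qquad t_i\cdot\beta=p_j\geq p_i,
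\]
and $\gamma$ is a $p_i$-loop. Hence for every $n$ the sequence $\tau[i]\,\alpha^n\beta\gamma^\om$ is an accepting run on $x[i]\,v^\om$. Two of these runs are equal, say for $n<n'$. Comparing the $(n+1)$st factors of length $|v|$ after $\tau[i]$ gives $\beta=\alpha$. Comparing the next factors then gives $\gamma=\alpha$.

The equality $\beta=\alpha$ shows that $\pi_j=\tau[j]$, and so $p_j=t_j$, for every $j\in H$ except possibly the least one. For $\min H<i<j$ in $H$, the equality $\gamma=\alpha$ now shows that $\tau(i,j]$ visits $F$ from $t_i$. So $\tau$ is accepting.
\end{proof}

\begin{thm}\label{finite}
The language of a finitely ambiguous monotone system is in $\bD^0_3$.
\end{thm}

\begin{proof}
If $x\in L(\cS)$, then $c_x$ has no $0$-clique by Lemma \ref{noclique}, so $c_x\in W_1$ and $c_x\notin W_0$. If $x\notin L(\cS)$, then $c_x$ has no $1$-clique by Lemma \ref{clique}, so $c_x\in W_0$ and $c_x\notin W_1$. Thus $L(\cS)$ reduces to $W_1$ and its complement reduces to $W_0$.
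\end{proof}

For the converse we need a way to write countable ordinals as binary words, in which a monotone system can both read an ordinal and compare it with one that it has stored.

\begin{defi}
A \emph{gauge} on an alphabet $X$ is a map $h$ from $X^\star$ to the countable ordinals such that
\begin{enumerate}
\item[(G1)] the maps $w\mapsto h(uw)$, for $u\in X^\star$, are well-quasi-ordered by the pointwise order;
\item[(G2)] the sets $B(\eta,u)=\{w\mid h(uw)<\eta\}$, for $u\in X^\star$ and $\eta<\om_1$, are well-quasi-ordered by inclusion.
\end{enumerate}
\end{defi}

\begin{lem}\label{gauge}
For every countable ordinal $\alpha$ there is a gauge on $\{0,1\}$ whose range has order type at least $\alpha$.
\end{lem}

\begin{proof}
Constant maps are gauges. Every countable ordinal $\alpha\geq2$ is at most the sum of an $\om$-sequence of smaller ordinals. So it suffices to take gauges $h_N$ on $\{0,1\}$, for $N\in\N$, and to build a gauge whose range contains shifted copies of their ranges, one after the other. Let $\alpha_N$ be a strict upper bound of the range of $h_N$, and let $\beta_N=\sum_{M<N}(\alpha_M+1)$.

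We first use the alphabet $\{0,1,c\}$. Every word has the form $v=c^{N_0}x_1c^{N_1}\cdots x_kc^{N_k}$ with $k\geq0$ and $x_i\in\{0,1\}$. Call $N_0,\dots,N_k$ its \emph{gaps}, and put $\bar v=x_1\cdots x_k$. If $N$ is the least gap, define
\[
h(v)=\begin{cases}\beta_N+h_N(\bar v)&\text{if all gaps are equal to }N,\\ \beta_N+\alpha_N&\text{otherwise.}\end{cases}
\]
The range of $h$ is as required. For a word $u$, let $j(u)$ be its last gap, call the other gaps \emph{closed}, and let $m(u)$ be the least closed gap, or $\infty$ if there is none.

\smallskip
\emph{Proof of} (G1). Take an infinite sequence of words $u$. Passing to a subsequence, we may assume that each of $m(u)$ and $j(u)$ is constant or strictly increasing, and that the truth of ``all closed gaps of $u$ are equal'' is constant.

Suppose that $m(u)$ and $j(u)$ are constant. If $m(u)=\infty$, all the words are equal. If $m(u)=m$ is finite, then $h(uw)$ depends on $u$ only through $h_m(\bar u\bar w)$, and monotonically. So (G1) for $h_m$ gives two suitable terms.

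Otherwise take any two terms $u$ and $u'$, in this order, and any word $w$. Let $N$ and $N'$ be the least gaps of $uw$ and $u'w$. Then $N\leq N'$, and if $N<N'$ we have $h(uw)<h(u'w)$. If $N=N'$, then $u'w$ has a gap larger than $N$, because $m(u')>m(u)$ or $j(u')>j(u)$. Hence $h(u'w)=\beta_N+\alpha_N\geq h(uw)$.

\smallskip
\emph{Proof of} (G2). Take an infinite sequence of pairs $(\eta,u)$. We may assume that no $B(\eta,u)$ contains all words. Then each $\eta$ has the form $\beta_M+\xi$ with $\xi\leq\alpha_M$, and
\[
h(v)<\eta\iff\text{some gap of $v$ is less than $M$, or all gaps equal $M$ and }h_M(\bar v)<\xi .
\]
In particular no closed gap of $u$ is less than $M$. Put $d=\max(M-j(u),-1)$. We may assume that each of $M$ and $d$ is constant or strictly increasing. We may also assume that the truth values of ``all closed gaps of $u$ equal $M$'' and of ``$d\geq0$ and $c^d\in B(\eta,u)$'' are constant.

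If $M$ is constant, so is $d$. Then $B(\eta,u)$ depends only on the set $\{y\mid h_M(\bar uy)<\xi\}$, and monotonically, so we conclude by (G2) for $h_M$.

Otherwise take two terms, with parameters $M<M'$ and $d\leq d'$, and let $w$ belong to the first set. Write $w=c^iw_1$, where $w_1$ is empty or begins with $0$ or $1$. If $i<d$, then $i<d'$, and $w$ belongs to the second set. Suppose that $i\geq d$. If $w_1$ is not empty, then one of the gaps after its first letter is at most $M$, hence less than $M'$, and $w$ belongs to the second set. If $w_1$ is empty, then $w=c^d$. This word belongs to the second set, either because $d<d'$ or by our last assumption.

\smallskip
Finally we return to two letters. Decode a binary word by pairs, using $00\mapsto0$, $01\mapsto1$ and $10,11\mapsto c$, and ignore a last unpaired letter. The composition of $h$ with this decoding has the same range as $h$. It is a gauge: in an infinite sequence of words $u$ we may assume that the unpaired letter, or its absence, is always the same, and then the comparisons given by $h$ carry over.
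\end{proof}

\begin{thm}\label{finiteconv}
Every $\bD^0_3$-set reduces to the language of a finitely ambiguous monotone system with finitely many rules.
\end{thm}

\begin{proof}
Let $h$ be a gauge on $\{0,1\}$. A \emph{block} is a word over $\{0,1,b\}$ followed by a sign $+$ or $-$. Its \emph{rank} is $h(u)$, where $u$ is obtained by erasing the letters $b$ and the sign. Its \emph{depth} is the number of letters $b$. Let $L_h$ be the set of infinite sequences of blocks in which, for some $n$,
\begin{enumerate}
\item[(a)] all blocks after the $n$th have smaller rank than the $n$th, and
\item[(b)] infinitely many blocks have the sign $+$ and have depth at most $q+1$, where $q$ is the depth of the $n$th block.
\end{enumerate}

\smallskip
\emph{A system for $L_h$.} There are two kinds of states, incomparable with each other and governed by different rules. A \emph{waiting} state is a pair $(u,q)\in\{0,1\}^\star\times\N$, where $u$ is ordered as in (G1). A \emph{checking} state is a tuple $(\eta,u,k,z,y)$, where $\eta$ is in the range of $h$, $u\in\{0,1\}^\star$ and $k,z,y\in\N$. One checking state lies below another if this is so for each of $\eta,k,z,y$ and the sets $B(\eta,u)$ are included in the same direction. By (G1) and (G2) the states form a wqo. The initial state is $(\eps,0)$, and $F$ consists of the checking states with $y\geq1$.

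In a waiting state, a letter $0$ or $1$ is appended to $u$, and the letter $b$ increments $q$. For each sign there are two rules. One leads to $(\eps,0)$, and the other to the checking state $(h(u),\eps,q+2,q+2,0)$.

In a checking state there is one rule for each letter. A letter $0$ or $1$ is appended to $u$, and the letter $b$ replaces $z$ by $\max(z-1,0)$; in both cases $y$ becomes $0$. A sign can be read only if $h(u)<\eta$, that is, if $\eps\in B(\eta,u)$. The sign $+$ leads to $(\eta,\eps,k,k,z)$, and the sign $-$ leads to $(\eta,\eps,k,k,0)$.

All these rules are monotone. An accepting run is determined by the block $n$ at whose end it starts checking, and such a run exists iff $n$ satisfies (a) and (b). The blocks which satisfy (a) have strictly decreasing ranks, so there are finitely many of them. The system therefore accepts $L_h$ and is finitely ambiguous.

\smallskip
\emph{The reduction.} Let $A$ be a $\bD^0_3$-set, with $\alpha$ and $(A_\xi)_{\xi<\alpha}$ as in (F3); we may take $\alpha\geq1$. Choose closed sets $C_e$ and ordinals $o(e)<\alpha$, for $e\in\N$, such that $A_\xi$ is the union of the $C_e$ with $o(e)=\xi$.

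A \emph{node} is the empty sequence or a sequence $(\ast,e_1,\dots,e_k)$ with $k\geq0$ and $o(e_1)>\dots>o(e_k)$. Give the empty node the height $\alpha+1$, the node $(\ast)$ the height $\alpha$, and any other node the height $o(e_k)$. Heights decrease strictly along extensions.

For a word $x$ define the node $w^x=(\ast,e_1,\dots,e_k)$ as follows. Each $e_i$ is the least $e$ such that $x\in C_e$ and $o(e)$ is less than the height of the node built so far, and we stop when there is no such $e$. If $k=0$, then $x$ lies in no $A_\xi$. Otherwise $o(e_k)$ is the least $\xi$ with $x\in A_\xi$. We can therefore give each node a sign in such a way that $x\in A$ iff $w^x$ has the sign $+$.

For $s\geq1$ define $w_s$ in the same way, but with ``$x\in C_e$'' replaced by ``$e\leq s$ and $C_e$ contains a word beginning with $x[s]$''. Let $w_0$ be the empty node. Since the $C_e$ are closed, $w^x$ is a prefix of $w_s$ for all large $s$. The entry of $w_s$ which follows $w^x$ cannot be eventually present and constant, since $w^x$ could then be extended. So $w^x$ is the longest common prefix of $w_{s-1}$ and $w_s$ for infinitely many $s$.

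We now list nodes. Begin with $w_0$. At stage $s\geq1$ list the longest common prefix of $w_{s-1}$ and $w_s$, followed by all the longer prefixes of $w_s$ in order. The list has three properties:
\begin{enumerate}
\item[(i)] each node is followed by one of its prefixes or by an extension by one entry;
\item[(ii)] all but finitely many of the listed nodes extend $w^x$, or are equal to it;
\item[(iii)] $w^x$ is listed infinitely often.
\end{enumerate}
By Lemma \ref{gauge} choose $h$ and words $u_\xi$, for $\xi\leq\alpha+1$, with $h(u_\xi)$ strictly increasing in $\xi$. Replace each listed node $w$ of height $\xi$ by the block consisting of $u_\xi b^{|w|}$ and the sign of $w$. The resulting word $f(x)$ depends continuously on $x$.

Suppose that $x\in A$, and let $w$ be $w^x$ without its last entry. By (i), the list can enter the set of proper extensions of $w$ only from $w$ itself. By (ii) and (iii), $w$ is therefore listed a last time, and only proper extensions of $w$ are listed afterwards. This last occurrence satisfies (a), and it satisfies (b) by (iii). So $f(x)\in L_h$.

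Conversely, suppose that an occurrence of a node $w$ satisfies (a) and (b). By (a), no prefix of $w$ is listed later. By (i), all later nodes are then proper extensions of $w$, and so $|w^x|\geq|w|+1$. By (ii), almost all the nodes counted in (b) are equal to $w^x$. Hence $w^x$ has the sign $+$, and $x\in A$.
\end{proof}

We close this section with the separation theorem, which needs no assumption on ambiguity. It uses the languages
\[
E_e=\{a^{n_1}b\,a^{n_2}b\cdots\mid \liminf n_i\text{ is finite and congruent to $e$ modulo }2\},\qquad e\in\{0,1\},
\]
and the following observation.

\begin{lem}\label{liminf}
Let $G_0,G_1,\dots$ be $\bP^0_2$-sets. There is a continuous map $x\mapsto a^{n_1}b\,a^{n_2}b\cdots$ such that $\liminf n_i$ is the least $n$ with $x\in G_n$, and is infinite if there is no such $n$.
\end{lem}

\begin{proof}
Let $V_n$ describe $G_n$ as in (F1). At stage $s$ output all $n\leq s$ with $x[s]\in V_n$, and then the number $s$. A number $n$ is output infinitely often iff $x\in G_n$.
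\end{proof}

\begin{thm}\label{sep}
If $\cS$ and $\cT$ are monotone systems with disjoint languages, then some $\bS^0_3$-set contains $L(\cS)$ and is disjoint from $L(\cT)$. In general no $\bD^0_3$-set has this property.
\end{thm}

\begin{proof}
Let $c_x$ be the colouring defined from $\cS$, and let $D=\{x\mid c_x\in W_1\}$. By Lemmas \ref{ramsey} and \ref{noclique}, $D$ is a $\bS^0_3$-set containing $L(\cS)$. Let $x\in L(\cT)$. By Lemma \ref{noclique} applied to $\cT$, every infinite set contains $i<j$ with $x[i]\,x(i,j]^\om\in L(\cT)$. This word is not in $L(\cS)$, so $c_x(i,j)=0$. Thus $c_x$ has no $1$-clique, and $x\notin D$.

For the second claim take the two sets of (F4), and write them as $\bigcup_nG_{2n}$ and $\bigcup_nG_{2n+1}$ with $G_n\in\bP^0_2$. The map of Lemma \ref{liminf} sends the first into $E_0$ and the second into $E_1$. So no $\bD^0_3$-set separates $E_0$ from $E_1$. It remains to give a monotone system for $E_e$.

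Its states are an initial state $g$, comparable only with itself, and the triples $(k,j,y)$ with $k\equiv e\pmod 2$, $0\leq j\leq k+1$ and $y\in\{0,1\}$. Put $(k,j,y)\leq(k',j',y')$ if $y\leq y'$ and either $k<k'$ or $(k,j)=(k',j')$. This is a wqo. Let $F$ be given by $y=1$.

The state $g$ loops on both letters, and on $b$ it may also pass to any state $(k,0,0)$. For each pair $(k,j)$ there are the following rules, which are defined on the states above $(k,j,0)$ and are constant there:
\begin{itemize}
\item one with label $a$, leading to $(k,\min(j+1,k+1),0)$;
\item if $j\geq k$, one with label $b$, leading to $(k,0,1)$ if $j=k$ and to $(k,0,0)$ if $j=k+1$.
\end{itemize}
Along a run which leaves $g$, the coordinate $k$ does not increase, so it is eventually constant. From then on the run checks that all $n_i\geq k$, and it visits $F$ when $n_i=k$. Hence the language is $E_e$.
\end{proof}

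\begin{rem}
The first part of this proof only uses that a larger state can simulate a smaller one. It therefore applies to every well-structured transition system with an upward closed B\"uchi condition, whether or not it is given by rules.
\end{rem}

\section{Countable ambiguity and the maximum degree}

\begin{thm}\label{countable}
If a monotone system does not have the maximum degree of ambiguity, then its language is in $\bS^0_3$.
\end{thm}

\begin{proof}
For a state $s$ let $P_s$ be the set of prefixes of $s$-loops. Let $M_s$ be the set of labels of those sequences which are accepting from $s$ and have all their finite prefixes in $P_s$. We claim that
\begin{equation}\label{union}
L(\cS)=\bigcup\{\lambda(\pi)\cdot M_{s_0\cdot\pi}\mid \pi\text{ is finite and executable from }s_0\}.
\end{equation}
The inclusion from right to left is clear. Let $\tau$ be an accepting run. There are times $n_1<n_2<\cdots$ at which its states are in $F$ and form a non-decreasing sequence. If $s$ is the state at time $n_1$, then $\tau(n_1,n_j]$ is an $s$-loop for each $j>1$. This proves \eqref{union}. The union is countable, so it suffices to show that $M_s\in\BC$ for each state $s=s_0\cdot\pi$. There are three cases.

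\smallskip
\emph{First case: the labels of the $s$-loops commute pairwise.} They are then powers of one word $z$. So $M_s\subseteq\{z^\om\}$, and $M_s$ is closed.

\smallskip
\emph{Second case: different $s$-loops have different labels.} Let $Z$ be the set of pairs $(s\cdot\rho,s\cdot\rho')$, where $\rho\neq\rho'$ are executable from $s$ and have the same label. Take $\sim$ from Lemma \ref{index}.

Suppose that two different elements of $P_s$ have the same label and lead from $s$ to equivalent states. Let $\theta$ be the first of them, and let $t=s\cdot\theta$. There are $\rho\neq\rho'$ with the same label such that $s\cdot\rho\geq t$ and $s\cdot\rho'\geq t$. Choose $\sigma$ such that $\ell=\theta\sigma$ is an $s$-loop. Then $\rho\sigma\ell$ and $\rho'\sigma\ell$ are different $s$-loops with the same label, a contradiction.

So the number of elements of $P_s$ with a given label is at most the index of $\sim$, and $M_s\in\BC$ by \eqref{width}.

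\smallskip
\emph{Third case: neither of the above holds.} There are $s$-loops $\rho\neq\rho'$ with the same label, and $s$-loops $\alpha,\beta$ with $\lambda(\alpha\beta)\neq\lambda(\beta\alpha)$. Every element of
\[
\pi\,\bigl(\{\rho,\rho'\}\cdot\{\alpha\beta,\beta\alpha\}\bigr)^\om
\]
is an accepting run. The choices between $\alpha\beta$ and $\beta\alpha$ give $\cont$ different words. On each of these words, the choices between $\rho$ and $\rho'$ give $\cont$ different runs. This is excluded by the hypothesis.
\end{proof}

\begin{prop}\label{example}
The language $E=E_0\cup E_1=\{a^{n_1}b\,a^{n_2}b\cdots\mid\liminf n_i<\infty\}$ is $\bS^0_3$-complete, and it is accepted by a countably ambiguous monotone system with finitely many rules.
\end{prop}

\begin{proof}
Every $\bS^0_3$-set reduces to $E$ by Lemma \ref{liminf}. The set of states is the disjoint union of $\N$ and $\N^3$, and the initial state is $0\in\N$. On either letter, $k\in\N$ may pass to $k+1$. On $b$ it may also pass to $(k,k,0)$. On $\N^3$ the rules are
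\[
(k,z,y)\xrightarrow{\ a\ }(k,\max(z-1,0),0),\qquad (k,z,y)\xrightarrow{\ b\ }(k,k,z).
\]
Let $F$ be given by $y\geq1$. An accepting run is determined by the time at which it enters $\N^3$. A run which enters with the value $k$ is accepting iff $n_i<k$ for infinitely many $i$, and $k$ can be chosen as large as we like. So the system accepts $E$ and is countably ambiguous, and $E\in\bS^0_3$ by Theorem \ref{countable}.
\end{proof}

We can now put the results together.

\begin{thm}\label{main}
Let $A$ be an $\om$-language.
\begin{enumerate}
\item $A$ reduces to the language of a boundedly ambiguous monotone system iff $A\in\BC$.
\item $A$ reduces to the language of a finitely ambiguous monotone system iff $A\in\bD^0_3$.
\item $A$ reduces to the language of a countably ambiguous monotone system iff $A\in\bS^0_3$. The same holds for systems which do not have the maximum degree of ambiguity.
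\item $A$ reduces to the language of a monotone system iff $A\in\bS^1_1$.
\end{enumerate}
All four statements remain true for systems with finitely many rules.
\end{thm}

\begin{proof}
Item 1 is Proposition \ref{bounded}. Item 2 follows from Theorems \ref{finite} and \ref{finiteconv}, and item 3 from Theorem \ref{countable} and Proposition \ref{example}. For item 4, the language of a monotone system is analytic, and Skrzypczak has given a Petri net which accepts a $\bS^1_1$-complete set \cite{Skr18}.
\end{proof}

\begin{cor}\label{inherent}
Let $L$ be accepted by a monotone system. If $L\notin\BC$, then every monotone system accepting $L$ has unbounded ambiguity. If $L\notin\bD^0_3$, then every such system has infinitely many accepting runs on some word. If $L\notin\bS^0_3$, then every such system has the maximum degree of ambiguity. In particular the boundedly ambiguous, finitely ambiguous, countably ambiguous and arbitrary monotone systems accept four different classes of languages. \qed
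\end{cor}

\begin{rem}
By \cite{FSk21}, Petri nets accept $\bP^0_3$-complete sets, and Borel sets of all the ranks reached by Turing machines. Apart from those in $\bS^0_3$, all these languages force the maximum degree of ambiguity on every monotone system which accepts them, whatever its order and its rules.
\end{rem}

\section{Petri nets}

The system of Proposition \ref{example} copies a counter and decrements it without being blocked at zero. Petri nets can do neither, and for them the bound $\bS^0_3$ can be lowered.

\begin{defi}
A \emph{B\"uchi Petri net} $\cN$ has a finite set $Q$ of control states, some of which are accepting, a dimension $d$, an initial configuration in $Q\times\N^d$, and finitely many transitions $(q,\sigma,p,p',q')$ with $q,q'\in Q$, $\sigma\in\Si$ and $p,p'\in\N^d$. Such a transition has the label $\sigma$ and the \emph{effect} $p'-p$. It leads from $(q,m)$ to $(q',m-p+p')$ whenever $m\geq p$.
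\end{defi}

There are no silent transitions. A net is a monotone system whose rules are its transitions. Here $(q,m)\leq(q',m')$ means $q=q'$ and $m\leq m'$, and $F$ is the set of configurations with an accepting control state.

We use the coverability graph $G$ of Karp and Miller \cite{KM69}. It is finite, it can be computed from $\cN$, and each vertex carries a generalised configuration in $Q\times(\N\cup\{\om\})^d$. It has the following properties.
\begin{enumerate}
\item[(K1)] The root carries the initial configuration. The edges leaving a vertex correspond bijectively to the transitions enabled at its generalised configuration. The target of an edge carries the result of the transition, possibly with further coordinates replaced by $\om$.
\item[(K2)] For every vertex and every $n$ there is a reachable configuration which has the same control state, agrees with the vertex on its finite coordinates, and is at least $n$ on the others.
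\end{enumerate}
By (K1), every sequence of transitions executable from the initial configuration traces a unique path from the root. Along a closed path the set of infinite coordinates is constant, and the total effect on the finite coordinates is zero.

Call an edge of $G$ \emph{recurrent} if it lies on a closed path whose total effect is non-negative in every coordinate. A \emph{core} is a strongly connected component of the graph formed by the recurrent edges. A core is \emph{accepting} if one of its vertices has an accepting control state. It \emph{has a diamond} if it contains two different paths with the same origin, the same end and the same label. It is \emph{periodic} if, at each of its vertices, the labels of its closed paths commute pairwise.

Let $\Lambda$ be the set of words $\lambda(\pi)\lambda(\ell)^\om$, where $\pi$ is executable from the initial configuration $s_0$ and $\ell$ is an $(s_0\cdot\pi)$-loop. This is a countable subset of $L(\cN)$. It is a $\Si_2$-set, because the pairs $(\pi,\ell)$ can be enumerated effectively.

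\begin{lem}\label{core}
Every accepting run eventually stays in an accepting core. If this core is periodic, then the label of the run is in $\Lambda$.
\end{lem}

\begin{proof}
Let $e$ be an edge which the run uses infinitely often. Among the times just before $e$ is used, there are two such that the earlier configuration lies below the later one. Between these times the run traces a closed path through $e$ with non-negative effect. So $e$ is recurrent. The edges used infinitely often form a strongly connected graph, hence they lie in one core, and this core is accepting.

Suppose that the core is periodic, and let $x$ be the label of the run. Choose times $n_1<n_2<\cdots$, after the run has settled in the core, at which it is at one and the same vertex with an accepting control state, and at which its configurations are non-decreasing. The words $x(n_1,n_j]$ are powers of a single word. Hence $x=x[n_1]\,x(n_1,n_2]^\om$, and this word is in $\Lambda$.
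\end{proof}

\begin{lem}\label{diamond}
If an accepting core $C$ has a diamond, then some word has $\cont$ accepting runs. If moreover $C$ is not periodic, then $\cN$ has the maximum degree of ambiguity.
\end{lem}

\begin{proof}
If $C$ is not periodic, choose a vertex $v$ and closed paths $\alpha,\beta$ of $C$ at $v$ whose labels do not commute. Otherwise choose any vertex $v$ of $C$, and let $\alpha$ and $\beta$ be empty. Since $C$ is strongly connected, its diamond extends to two different closed paths $\rho,\rho'$ at $v$ with the same label. They have the same length, so $\rho\rho'\neq\rho'\rho$.

Each edge of $C$ lies on a closed path with non-negative effect, and such a path stays in $C$. Add up the edge multiplicities of these paths, one path for each edge. We obtain a vector $\Theta$ which is positive on all edges of $C$, is balanced at each vertex, and has non-negative effect. For large $n$, subtracting the edge multiplicities of $\rho\rho'\alpha\beta$ from $n\Theta$ leaves a vector which is still positive and balanced. By Euler's theorem it is the multiplicity vector of a closed path $\psi$ at $v$.

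The paths in
\[
\{\rho\rho',\rho'\rho\}\cdot\{\alpha\beta,\beta\alpha\}\cdot\psi
\]
all have the effect of $n\Theta$, and they pass through every vertex of $C$. By (K2) there is a reachable configuration $s$ from which all of them are executable, and they are then $s$-loops. Their infinite concatenations give the required runs and words, as in the third case of the proof of Theorem \ref{countable}.
\end{proof}

\begin{thm}\label{decide}
A B\"uchi Petri net is countably ambiguous iff no accepting core has a diamond. It has the maximum degree of ambiguity iff some accepting core has a diamond and is not periodic. Both properties are decidable.
\end{thm}

\begin{proof}
In a core without a diamond, two paths with the same origin and label never meet again once they have parted. So a given origin and a given infinite label determine finitely many paths. Consequently, on any word, only countably many runs eventually stay in a core without a diamond.

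If no accepting core has a diamond, then $\cN$ is countably ambiguous by Lemma \ref{core}. If every accepting core with a diamond is periodic, then the same lemma shows that only words of the countable set $\Lambda$ can have uncountably many accepting runs. Lemma \ref{diamond} gives the two converse implications.

An edge is recurrent iff some strongly connected set of edges containing it supports a positive balanced rational vector with non-negative effect. This can be tested by linear programming, so the cores can be computed. The existence of a diamond is a reachability question in the product of a core with itself. For periodicity, take at each vertex the primitive root $z$ of the label of some non-empty closed path, and test whether the regular language of labels of closed paths is included in $z^\star$.
\end{proof}

\begin{thm}\label{petri}
A B\"uchi Petri net which does not have the maximum degree of ambiguity is equivalent to a deterministic Muller Turing machine. In particular its language is in $\BC$.
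\end{thm}

\begin{proof}
For a core $C$ let $L_C$ be the set of words with an accepting run which eventually stays in $C$. By Lemmas \ref{core} and \ref{diamond}, $L(\cN)$ is the union of $\Lambda$ and of the finitely many sets $L_C$ for accepting cores $C$ without a diamond. By (F5) it suffices to show that each of these $L_C$ is a Boolean combination of $\Pi_2$-sets.

Fix such a core $C$ and a word $x$. For $n\in\N$ and a vertex $v$ of $C$, define the \emph{date} $\delta(n,v)$. It is the least $i\leq n$ for which some sequence with label $x[n]$, executable from the initial configuration, traces a path which ends in $v$ and uses only edges of $C$ after step $i$. If there is no such $i$, put $\delta(n,v)=\infty$. The date can be computed from $x[n]$.

We build layers on the vertices of $C$. The $(n+1)$st layer consists of the edges of $C$ with label $x(n+1)$; no two of them are parallel, since $C$ has no diamond. An edge from $v$ to $v'$ is final if $v'$ has an accepting control state. It is bad unless $\delta(n,v)=\delta(n+1,v')<\infty$. By Lemma \ref{layers} it remains to prove that $x\in L_C$ iff this sequence of layers is successful.

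\smallskip
\emph{Claim.} Let $(v_n)_{n\geq n_0}$ be an infinite path through the layers, and let $i\in\N$ be such that $\delta(n,v_n)=i$ for infinitely many $n$. Then some run on $x$ uses only edges of $C$ after step $i$ and eventually follows this path. In particular $\delta(n,v_n)\leq i$ for all large $n$.

\smallskip
There are finitely many sequences of $i$ transitions. So one of them, say $\pi$, begins a witness of $\delta(n,v_n)=i$ for all $n$ in an infinite set $H$. Write this witness as $\pi\sigma_n$, and let $v$ be the vertex reached by $\pi$. For $n<n'$ in $H$ consider two paths in $C$: the path $\sigma_{n'}$, and the path $\sigma_n$ followed by the given path from $v_n$ to $v_{n'}$. Both lead from $v$ to $v_{n'}$ and have the label $x(i,n']$. They are equal because $C$ has no diamond. So the sequences $\pi\sigma_n$, $n\in H$, extend each other, and their union is the run we want. This proves the claim.

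\smallskip
Suppose that the sequence of layers is successful. Along a path which witnesses this, the date is eventually finite and constant. The claim gives a run which eventually follows the path, and this run is accepting. So $x\in L_C$.

Conversely, an accepting run which stays in $C$ after some step gives an infinite path $(v_n)$ with infinitely many final edges, along which the dates are bounded. Let $i$ be the least date which occurs infinitely often on it. For large $n$ we have $\delta(n,v_n)\geq i$ by the choice of $i$, and $\delta(n,v_n)\leq i$ by the claim. So only finitely many edges of the path are bad.
\end{proof}

By Proposition \ref{bounded}, the bound $\BC$ is exact up to reduction, already for nets without counters.

\begin{cor}\label{petricor}
If the language of a B\"uchi Petri net is not in $\BC$, then every B\"uchi Petri net accepting it has the maximum degree of ambiguity. This applies to the language $E$ of Proposition \ref{example}, although a countably ambiguous monotone system accepts $E$.
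\end{cor}

\begin{proof}
The first assertion restates Theorem \ref{petri}. Since $E$ is $\bS^0_3$-complete, it is not in $\BC$. We describe a net with two counters which accepts it.

The net first adds one token to the first counter on each letter, until it chooses to enter an idle mode. While idle, on each letter it may move one token from the second counter to the first. After a letter $b$ it may start a test. During a test it must move one token from the first counter to the second on each letter $a$. On the next $b$ it enters an accepting control state, and then it returns to the idle mode.

If $k$ tokens were loaded, only factors $a^{n_i}b$ with $n_i\leq k$ can pass a test. If there are infinitely many such factors, the net can test infinitely many of them, by staying idle long enough to restore the first counter. So its language is $E$.
\end{proof}

\section{Concluding remarks}

For Turing machines, ambiguity has a single topological threshold, at the hyperarithmetical sets \cite{Fin14}. Theorem \ref{main} shows that monotone systems have three thresholds, all within the third level of the Borel hierarchy. Theorem \ref{petri} shows that Petri nets have a single one again, at the level of deterministic Muller machines.

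Several points are not settled here. Theorem \ref{main} describes the languages up to continuous reduction, and we have not determined which Wadge degrees occur at each degree of ambiguity. Theorem \ref{decide} concerns the ambiguity of a given net. We do not know the complexity of deciding whether a given net is \emph{equivalent} to a countably ambiguous one. Finally, the systems of Theorem \ref{finiteconv} use orders built for the purpose. Which levels of the difference hierarchy inside $\bD^0_3$ are reached by finitely ambiguous reset nets, transfer nets or lossy channel systems?

\begin{thebibliography}{99}

\bibitem{ACJT00} P. A. Abdulla, K. \v{C}er\={a}ns, B. Jonsson and Y.-K. Tsay. Algorithmic analysis of programs with well quasi-ordered domains. \emph{Information and Computation}, 160:109--127, 2000.

\bibitem{Arn83a} A. Arnold. Topological characterizations of infinite behaviours of transition systems. In \emph{ICALP 1983}, LNCS 154, pages 28--38. Springer, 1983.

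\bibitem{Arn83b} A. Arnold. Rational $\om$-languages are non-ambiguous. \emph{Theoretical Computer Science}, 26:221--223, 1983.

\bibitem{BMZ23} P. Baumann, R. Meyer and G. Zetzsche. Regular separability in B\"uchi VASS. In \emph{STACS 2023}, LIPIcs, 2023.

\bibitem{CH22} W. Czerwi\'nski and P. Hofman. Language inclusion for boundedly-ambiguous vector addition systems is decidable. In \emph{CONCUR 2022}, LIPIcs, 2022.

\bibitem{CLMMNS18} W. Czerwi\'nski, S. Lasota, R. Meyer, S. Muskalla, K. Narayan Kumar and P. Saivasan. Regular separability of well-structured transition systems. In \emph{CONCUR 2018}, LIPIcs, 2018.

\bibitem{FSch01} A. Finkel and Ph. Schnoebelen. Well-structured transition systems everywhere! \emph{Theoretical Computer Science}, 256:63--92, 2001.

\bibitem{Fin14} O. Finkel. Ambiguity of $\om$-languages of Turing machines. \emph{Logical Methods in Computer Science}, 10(3:12):1--18, 2014. arXiv:1209.5669.

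\bibitem{FSim03} O. Finkel and P. Simonnet. Topology and ambiguity in $\om$-context free languages. \emph{Bulletin of the Belgian Mathematical Society}, 10(5):707--722, 2003. arXiv:0801.0533.

\bibitem{FSk14} O. Finkel and M. Skrzypczak. On the topological complexity of $\om$-languages of non-deterministic Petri nets. \emph{Information Processing Letters}, 114(5):229--233, 2014.

\bibitem{FSk21} O. Finkel and M. Skrzypczak. On the expressive power of non-deterministic and unambiguous Petri nets over infinite words. \emph{Fundamenta Informaticae}, 183:243--291, 2021. arXiv:2107.04025.

\bibitem{Joc72} C. G. Jockusch, Jr. Ramsey's theorem and recursion theory. \emph{Journal of Symbolic Logic}, 37:268--280, 1972.

\bibitem{KM69} R. M. Karp and R. E. Miller. Parallel program schemata. \emph{Journal of Computer and System Sciences}, 3:147--195, 1969.

\bibitem{Kec95} A. S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

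\bibitem{KeM23} E. Keskin and R. Meyer. Separability and non-determinizability of WSTS. In \emph{CONCUR 2023}, LIPIcs, 2023.

\bibitem{LP18} C. L\"oding and A. Pirogov. On finitely ambiguous B\"uchi automata. In \emph{DLT 2018}, LNCS. Springer, 2018. arXiv:1809.09415.

\bibitem{PP04} D. Perrin and J.-\'E. Pin. \emph{Infinite Words: Automata, Semigroups, Logic and Games}. Elsevier, 2004.

\bibitem{Skr18} M. Skrzypczak. B\"uchi VASS recognise $\bS^1_1$-complete $\om$-languages. In \emph{Reachability Problems 2018}, LNCS 11123, pages 133--145. Springer, 2018. arXiv:1708.09658.

\bibitem{Sta97} L. Staiger. $\om$-languages. In \emph{Handbook of Formal Languages}, volume 3, pages 339--387. Springer, 1997.

\bibitem{WS91} A. Weber and H. Seidl. On the degree of ambiguity of finite automata. \emph{Theoretical Computer Science}, 88:325--349, 1991.

\end{thebibliography}

\end{document}
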